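\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cost}{cost}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{Short random paths to stable allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Agents who resolve blocking pairs at random reach a stable matching with probability one, but they may need exponentially many steps. We show that one number of memory per agent removes this obstacle. Each agent keeps a reservation threshold, relaxes it while short of partners, and tightens it while too many are available. The rule is the same for everyone, and the matching changes by better responses only.

From any matching in a marriage instance or a solvable roommates instance, this process reaches stability in $O(|E|^2)$ expected steps. In an unsolvable instance, it confines the instability to the fewest possible agents. If it starts with all agents single and fully selective, the expected rank sum of its stable outcome is at most twice the optimum. For roommates, beating this factor is NP-hard under the Unique Games Conjecture. Finally, we treat arbitrary real capacities and quotas. There, a local variant of the process reaches an exactly stable allocation in $O(|V|^3|E|^2)$ expected steps on every graph, with the same factor of two.
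\end{abstract}

\section{Introduction}

Many matching markets have no clearinghouse. Stability is still used to predict their outcome, on the grounds that agents keep regrouping as long as some pair gains from it. This argument is convincing only if the regrouping ends reasonably soon. It also leaves open which of the many stable solutions will appear. We give an uncoordinated process with guarantees on both counts.

\subsection{Stability in markets with capacities}

In the \emph{stable marriage problem} of Gale and Shapley~\cite{GS}, the vertices of a bipartite graph rank their neighbors. A matching is stable if no two neighbors prefer each other to their current situation. On general graphs this is the \emph{stable roommates problem}, which may have no solution. The \emph{stable allocation problem} of Ba\"iou and Balinski~\cite{BB} adds real capacities on edges and real quotas on vertices. Bir\'o and Fleiner~\cite{BF} study it on general graphs.

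Stable solutions differ greatly in quality. In a uniformly random market with $n$ agents on each side, the Gale--Shapley algorithm gives the receiving side partners of average rank about $n/\ln n$~\cite{P89}. Yet some stable matching has average rank about $\sqrt n$ over all agents~\cite{P92}. For roommates, Feder~\cite{Feder} shows that the least rank sum of a stable matching can be approximated within a factor of two, and that it is as hard to approximate as vertex cover. Any smaller constant factor is therefore NP-hard under the Unique Games Conjecture~\cite{KR}.

\subsection{Random processes in uncoordinated markets}

Roth and Vande Vate~\cite{RV} prove that resolving random blocking pairs leads to a stable marriage with probability one. Diamantoudi et al.~\cite{DMX} extend this to solvable roommates instances. Ackermann et al.~\cite{Ack} show that random better and best responses can take exponentially long. Rudov~\cite{Rudov} obtains exponential bounds for all processes whose probabilities for different blocking pairs agree up to a constant factor, even after a small perturbation of a stable matching. Laboratory markets, in contrast, mostly become stable, and they tend to select a compromise between the two sides~\cite{ERY}.

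Cseh and Skutella~\cite{CS} initiate the study of paths to stable allocations. They prove convergence with probability one for rational data. For real data they construct a short path centrally, by augmenting along alternating walks. They also show that the number of best responses needed cannot be bounded in terms of the size of the graph.

Fast procedures are known for bipartite matchings when the sides or the phases are treated differently. The two-phase algorithm in~\cite{Ack} gives priority to the matched agents of one side. The two-sided proposal algorithms in~\cite{Dw,Tz} enforce termination by controlling who proposes next. There is also a self-stabilizing distributed protocol~\cite{Lav}. In markets with money, fast convergence is known for a double auction~\cite{AKLV}, and for dynamics with reservation values in homogeneous markets~\cite{LP}. The latter work is the closest to ours in spirit. We know of no earlier uncoordinated process of better responses with a polynomial bound for roommates or for real data, or with a constant-factor guarantee on the rank sum.

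\paragraph{Structure of the paper.}
Section~\ref{sec:pre} introduces reservation thresholds and the inequality on which our analysis rests. Section~\ref{sec:int} treats integral data, including marriage and roommates instances. There the process has no parameters, and we bound both its length and the cost of its outcome. Section~\ref{sec:real} gives a process of strongly polynomial expected length for real data. Section~\ref{sec:choice} extends the convergence argument to choice functions.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & expected steps, & expected rank sum,\\
 & any initial allocation & all thresholds initially zero\\ \hline
marriage, solvable roommates & $O(|E|^2)$ & $\le 2\,\OPT$\\
real allocations, any graph & $O(|V|^3|E|^2)$ & $\le 2\,\OPT$\\ \hline
\end{tabular}
\caption{Main results}
\end{table}

Our agents sometimes pass up a blocking pair, which is why the lower bounds above do not apply. Several of our tools have known origins. Descriptions of stability by cutoffs and fixed points appear in~\cite{Ad,AL,Fl03}, and the link to nonexpansive maps is due to Subramanian~\cite{Sub} and Feder~\cite{Feder}. We track the distance to an unknown solution as Papadimitriou~\cite{Pap} does for 2-SAT. The factor of two arises as in Pitt's algorithm for vertex cover~\cite{Pitt}.

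\section{Preliminaries}\label{sec:pre}

\subsection{Stable allocations and better responses}

An instance consists of a graph $G=(V,E)$, not necessarily bipartite, capacities $c(e)>0$, quotas $q(v)>0$, and a strict order $\succ_v$ on the set $\delta(v)$ of edges at each vertex~$v$. The best edge has rank~$1$. For a function $x$ on $E$ we write $x(v)=\sum_{e\in\delta(v)}x(e)$ and $x(E)=\sum_{e\in E}x(e)$. The point of $[\alpha,\beta]$ nearest to $a$ is denoted by $[a]_\alpha^\beta$.

\begin{definition}[allocation, blocking edge, stability]
An \emph{allocation} is a function $x$ with $0\le x(e)\le c(e)$ for all edges and $x(v)\le q(v)$ for all vertices. An edge $e$ \emph{blocks} $x$ if $x(e)<c(e)$ and $\sum_{f\succeq_v e}x(f)<q(v)$ at both ends $v$ of~$e$. An allocation without blocking edges is \emph{stable}.
\end{definition}

We assume $q(v)\le c(v)$, since reducing a larger quota to $c(v)$ affects neither feasibility nor blocking.

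As in~\cite{CS}, a \emph{better response} leads from one allocation to another by increasing the value of a blocking edge~$e$. Each end of $e$ may at the same time decrease edges that it ranks below~$e$. For $c\equiv1$ and $q\equiv1$, this is the usual resolution of a blocking pair.

\subsection{Reservation thresholds}

Each vertex keeps a \emph{threshold} $t_v\in[0,c(v)]$ and is willing to use the first $t_v$ units of capacity on its list. We define the \emph{offer} of $v$ on an edge $e=uv$, the \emph{mutual offer} on $e$, and the \emph{room} of $v$ for $e$ by
\begin{gather*}
o_v(e)=\Big[t_v-\sum_{f\succ_v e}c(f)\Big]_0^{c(e)},\qquad
z(e)=\min\{o_u(e),o_v(e)\},\\
r_v(e)=\max\Big\{0,\;q(v)-\sum_{f\succ_v e}z(f)\Big\}.
\end{gather*}
Every vertex selects its best $q(v)$ units of mutual offers. An amount selected by both ends is allocated:
\[
x(e)=\min\{z(e),r_u(e),r_v(e)\}.
\]
This \emph{induced allocation} is always feasible, and $x=z$ whenever $z$ is feasible.

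\begin{definition}[pressure, equilibrium]
The \emph{pressure} on $v$ is $p_v=q(v)-z(v)$, except that $p_v=0$ if this number is positive and $t_v=c(v)$. A threshold vector is an \emph{equilibrium} if all pressures vanish.
\end{definition}

We also associate thresholds with an allocation~$x$. If $x(v)<q(v)$, let $t_v(x)=c(v)$. Otherwise, let $t_v(x)$ be the least threshold with $o_v\ge x$ on $\delta(v)$. In a matching instance, $t_v(x)$ is the rank of the partner of $v$, or the length of its list if $v$ is single.

\begin{lemma}\label{lem:eq}
If $t$ is an equilibrium, then its induced allocation $x$ is stable and $t(x)\le t$. If $x$ is stable, then $t(x)$ is an equilibrium that induces~$x$.
\end{lemma}

\begin{proof}
In an equilibrium $z$ is feasible, so $x=z$. If $z(e)<c(e)$, some end $v$ offers less than $c(e)$. Then $t_v<c(v)$, so $z(v)=q(v)$, and $v$ uses no edge below~$e$. Hence $e$ does not block. The inequality $t(x)\le t$ follows from the definitions.

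Now let $x$ be stable. Under $t(x)$, both offers on an edge $e$ are at least $x(e)$. If $o_v(e)>x(e)$, then $\sum_{f\succeq_v e}x(f)<q(v)$. By stability this cannot happen at both ends. Thus $z=x$, and all pressures vanish.\qed
\end{proof}

The proof works for all nonnegative quotas. An equilibrium always exists: the continuous map with coordinates $[t_v+q(v)-z(v)]_0^{c(v)}$ has a fixed point by Brouwer's theorem, and its fixed points are equilibria.

The next lemma lists the changes that our processes make.

\begin{lemma}\label{lem:legal}
Let $z'$ differ from $z$ only on $e=uv$. The induced allocation changes by a possibly empty sequence of better responses in each of these cases:
\begin{enumerate}
\item[(a)] $z(e)>z'(e)\ge r_v(e)$;
\item[(b)] $z(e)<\min\{z'(e),r_u(e),r_v(e)\}$;
\item[(c)] $z(e)<\min\{z'(e),r_v(e)\}$, and $z(f)=0$ for all $f\prec_v e$.
\end{enumerate}
\end{lemma}

\begin{proof}
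The only rooms that can change are those of $u$ and $v$ for edges below~$e$.

In case~(a), $x(e)$ is unchanged and no room decreases, so $x'\ge x$. As $x'$ is feasible, its additional amounts can be added one edge at a time. Each of these edges has free quota at both ends and is therefore blocking.

In case~(b), $e$ blocks $x$, because $x\le z$. Its value increases, and all other changes are decreases on edges below $e$ at $u$ or~$v$.

In case~(c), we may assume $r_u(e)\le z(e)$, since otherwise (b) applies. Then $x(e)$ is unchanged, and $u$ has no room below $e$ before or after the change. Since $z$ vanishes below $e$ at $v$, we get $x'=x$.\qed
\end{proof}

In case~(a), only edges at $u$ can increase. Hence each such change consists of fewer than $|V|$ better responses, and of at most one in a matching instance.

\subsubsection{Starting from a given allocation.}
Let $x_0$ be arbitrary. We choose any thresholds whose offers are at least $x_0$, and declare all edges \emph{dormant}, meaning that their ends have not yet met to reconsider them. On a dormant edge we put $z(e)=\min\{o_u(e),o_v(e),x_0(e)\}$. The initial induced allocation is then~$x_0$.

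Each edge wakes up once, after an independent exponential time of rate~$1$. When $e$ wakes up, let $v$ be an end minimizing $\min\{o_v(e),r_v(e)\}$, and let $a$ be this minimum. If $a<o_v(e)$, then $v$ resets its threshold to $\sum_{f\succ_v e}c(f)+a$.

Waking changes the allocation by better responses. Indeed, $z(e)$ becomes $a$, and any change of it falls under Lemma~\ref{lem:legal}(a) or~(b). After a reset, $v$ has no room below $e$, so its offers there can be withdrawn one by one under~(a).

All edges are awake after expected time at most $1+\ln|E|$. Unless we mention dormant edges, there are none. The \emph{empty start} is the state $t=0$ with all edges awake.

\subsection{Comparing two threshold vectors}

The following inequality says that pressures, taken together, never drive two threshold vectors apart.

\begin{lemma}\label{lem:key}
Let $t,t'$ be threshold vectors with pressures $p,p'$. Put
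\[
\sigma_v=\begin{cases}\sgn(t_v-t'_v)&\text{if }t_v\ne t'_v,\\
\sgn(p_v-p'_v)&\text{if }t_v=t'_v.\end{cases}
\]
Let $\chi=0$ or, if $G$ is bipartite, let $\chi$ be $1$ on one side and $-1$ on the other. Then
\[
\sum_{v\in V}(\sigma_v+\chi_v)(p_v-p'_v)\le0 .
\]
\end{lemma}

\begin{proof}
If $\sigma_v=0$, then $p_v=p'_v$, so we may replace $\sigma_v$ by $-\chi_v$. After doing so, let $\theta=\sigma+\chi$.

Suppose $z(e)>z'(e)$ for $e=uv$. An end that attains the minimum in $z'(e)$ offers more under $t$, so it has $\sigma=1$. Hence $\theta_u+\theta_v=\sigma_u+\sigma_v\ge0$. In the same way, $z(e)<z'(e)$ implies $\theta_u+\theta_v\le0$. Therefore
\[
\sum_v\theta_v\big(z(v)-z'(v)\big)=\sum_{e=uv}(\theta_u+\theta_v)\big(z(e)-z'(e)\big)\ge0 .
\]

Write $p_v=q(v)-z(v)-s_v$. Then $s_v\ge0$, and $s_v>0$ only if $t_v=c(v)$ and $p_v=0$. Define $s'_v$ likewise. It remains to show $\theta_v(s_v-s'_v)\ge0$.

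If $\theta_v>0$, then either $t_v>t'_v$, or $t_v=t'_v$ and $p_v>p'_v$. Both cases force $s'_v=0$, since the pressure at threshold $c(v)$ is never positive. Symmetrically, $\theta_v<0$ forces $s_v=0$.\qed
\end{proof}

We combine this with a standard estimate for random walks.

\begin{lemma}\label{lem:walk}
Let $\Phi_0,\Phi_1,\ldots$ be a supermartingale in $[0,B]$ with $\Phi_0$ given. Then $\Ex\sum_i(\Phi_{i+1}-\Phi_i)^2\le\min\{B^2,2B\Phi_0\}$.
\end{lemma}

\begin{proof}
An increment $\xi$ of $\Phi$ satisfies
\begin{equation}\label{eq:square}
(B-\Phi-\xi)^2-(B-\Phi)^2=\xi^2-2(B-\Phi)\xi .
\end{equation}
Taking expectations and summing gives the bound $B^2-(B-\Phi_0)^2$.\qed
\end{proof}

\section{Reservation thresholds with integral data}\label{sec:int}

In this section, capacities, quotas, allocations and thresholds are integral. Each vertex runs the following rule with its own exponential clock.

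\begin{quote}
\textbf{Process I, rule for vertex $v$.}\\
If $p_v>0$, increase $t_v$ by one at rate $p_v$.\\
If $p_v<0$, decrease $t_v$ by one at rate $-p_v$.
\end{quote}

Thus $v$ only needs to see the offers on its own edges. We count each waking and each change of a threshold as a \emph{step}, even if the allocation stays the same.

\subsection{Length of the path}

Let $P(t)=\sum_v|p_v|$, and let $\kappa$ be the minimum of $P$ over integral threshold vectors. Then $\kappa$ is the least total change of quotas after which an integral stable allocation exists. To see this, use Lemma~\ref{lem:eq}. Every $t$ is an equilibrium for the quotas $q-p$. Conversely, an equilibrium for quotas $q'$ has $|p_v|\le|q(v)-q'(v)|$. In particular, $\kappa=0$ for bipartite graphs~\cite{BB} and for solvable roommates instances.

\begin{theorem}\label{th:time}
From any integral allocation on any graph, Process~I changes the allocation by better responses only. After $O((\kappa+1)\,c(E)^2)$ expected steps, all edges are awake and $P(t)=\kappa$, and this remains true. If $\kappa=0$, the process then stops with a stable allocation.
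\end{theorem}

The idea is to compare the process with a second copy that starts in an optimal state. Their distance is a bounded supermartingale, so it can change only a limited number of times in expectation.

\begin{proof}
Suppose a step of $v$ changes $z(e)$. Then $v$ offers nothing below~$e$. If $p_v>0$, we have $z(e)<r_v(e)$, and Lemma~\ref{lem:legal}(c) applies. If $p_v<0$, we have $z(e)-1\ge r_v(e)$, and Lemma~\ref{lem:legal}(a) applies.

Let $B=2c(E)$. The total rate of threshold changes is at most $B$. So all edges are awake after at most $|E|+B(1+\ln|E|)$ expected steps. We consider the process from then on.

\textbf{Monotonicity.} A step of $v$ does not increase $|p_v|$, and it changes $z$ on at most one edge~$uv$. If it does change $z$, then $|p_v|$ falls by at least one and $|p_u|$ rises by at most one. Hence $P$ never increases.

\textbf{Potential function.} Run a second copy $t'$ from a state with $P(t')=\kappa$. It keeps this value forever. If $t_v=t'_v$ and $p_vp'_v>0$, let $v$ move jointly in both copies at rate $\min\{|p_v|,|p'_v|\}$. The remaining rates of both copies produce separate steps.

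Put $\Phi=\sum_v|t_v-t'_v|\le B$. A joint step leaves $\Phi$ unchanged, and a separate step changes it by~$\pm1$. Vertex $v$ contributes $\sigma_v(p_v-p'_v)$ to the expected rate of change of $\Phi$, both when $t_v\ne t'_v$ and when $t_v=t'_v$. By Lemma~\ref{lem:key} with $\chi=0$, the values of $\Phi$ after successive steps form a supermartingale. By Lemma~\ref{lem:walk}, the expected number of separate steps is at most~$B^2$.

The first copy moves at total rate $P(t)$, and joint steps occur at rate at most~$\kappa$. While $P(t)\ge\kappa+1$, each step of the first copy is therefore separate with conditional probability at least $1/(\kappa+1)$. So it makes at most $(\kappa+1)B^2$ expected steps before $P(t)=\kappa$. The last assertion follows from Lemma~\ref{lem:eq}.\qed
\end{proof}

For roommates, Tan~\cite{Tan} computes centrally the fewest agents whose removal leaves a solvable instance. The uncoordinated process attains this optimum.

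\begin{corollary}
Suppose a roommates instance can be made solvable by removing $d$ agents. After $O((d+1)|E|^2)$ expected steps, and at all later times, there are at most $d$ single agents who together cover all blocking pairs.
\end{corollary}

\begin{proof}
Removing an agent amounts to setting its quota to zero, so $\kappa\le d$. Call $e$ \emph{mutual} if $z(e)=1$. An edge is in the induced matching exactly if it is the best mutual edge at both ends.

Let $S$ consist of the agents with $p_v=1$ and the single agents that have a mutual edge. For an agent $v$ of the second kind, its best mutual edge $uv$ is not the best one of~$u$. Vertex $u$ has $-p_u$ mutual edges other than its best. Hence $|S|\le P(t)=\kappa$.

An agent outside $S$ is either matched along its best mutual edge, or has no mutual edge and accepts its entire list. A blocking edge between two such agents would be mutual, which is impossible in both cases.\qed
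\end{proof}

\subsection{Quality of the outcome}

We now allow agents to differ in patience. Let $w_v(i)\ge1$ be the loss of $v$ from conceding the $i$th unit of its list, and put $W_v(j)=\sum_{i=1}^{j}w_v(i)$. In the \emph{weighted process}, each move of Process~I between the thresholds $i-1$ and $i$ has rate $|p_v|/w_v(i)$. Define
\[
\cost(x)=\sum_v W_v(t_v(x)),
\]
and let $\OPT$ be the least cost of an integral stable allocation. Unit weights give Process~I, and the cost of a matching is then its rank sum.

\begin{theorem}\label{th:cost}
Suppose that an integral stable allocation exists.
\begin{enumerate}
\item[(i)] Let $t^*$ be any integral equilibrium, $\Phi(t)=\sum_v|W_v(t_v)-W_v(t^*_v)|$, and $B=\sum_vW_v(c(v))$. From $t^0$, the weighted process stops after at most $2B\,\Phi(t^0)$ expected steps. The probability that $\Phi$ ever reaches a value of at least $K>0$ is at most $\Phi(t^0)/K$.
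\item[(ii)] From the empty start, the outcome has expected cost at most $2\,\OPT$.
\item[(iii)] If $G$ is bipartite, then from the empty start each side bears expected cost at most $\OPT$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Apply Lemma~\ref{lem:key} with $t'=t^*$ and $p'=0$. The weight in the size of a step cancels the weight in its rate. Hence $\Phi$ changes at expected rate $\sum_v\sigma_vp_v\le0$. Each step changes $\Phi$ by at least one in absolute value. The claims follow from Lemma~\ref{lem:walk} and the maximal inequality for nonnegative supermartingales.

(ii) Take $t^*=t(x^*)$ for an optimal $x^*$, so that $\Phi(0)=\OPT$. By Lemma~\ref{lem:eq}, the final state $t$ has cost at most $\sum_vW_v(t_v)\le\OPT+\Phi(t)$. Optional stopping gives $\Ex\,\Phi(t)\le\OPT$.

(iii) Let $J$ and $M$ be the two sides, and take the same $t^*$. Consider
\[
\Psi(t)=\sum_{v\in J}\big(W_v(t_v)-W_v(t_v^*)\big)^+
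+\sum_{v\in M}\big(W_v(t^*_v)-W_v(t_v)\big)^+ .
\]
With $\chi=1$ on $J$ and $\chi=-1$ on $M$, it changes at expected rate $\frac12\sum_v(\sigma_v+\chi_v)p_v\le0$. So the expected final cost of $J$ is at most $\sum_{v\in J}W_v(t^*_v)+\Psi(0)=\OPT$. The same holds for~$M$.\qed
\end{proof}

Part~(i) says that a small disturbance of the equilibrium thresholds is unlikely to grow large. Part~(iii) shows that the process selects a compromise. By Pittel~\cite{P92}, the least rank sum in a uniformly random $n\times n$ marriage instance is $(2+o(1))n^{3/2}$ with probability tending to one. In almost every such market, both sides therefore obtain expected average rank at most $(2+o(1))\sqrt n$.

\subsubsection{Example for tightness.}
Take a cycle of length $2h$ with $c\equiv q\equiv1$, in which every vertex prefers its successor~$v^+$. Start Process~I from $t\equiv1$. Then $p_v=3-t_v-t_{v^+}$, and all thresholds stay in $\{1,2\}$. The pressures on the two sides have equal sums. So $\sum_{v\in J}t_v-\sum_{v\in M}t_v$ performs a fair random walk from $0$ to~$\pm h$, which takes $h^2=|E|^2/4$ expected steps.

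Now let $w_v(1)=1$ everywhere, and let $w_v(2)$ be $a$ on $J$ and $a^2$ on~$M$. As $a\to\infty$, the empty start leads to $t\equiv1$ with probability tending to one. From there, $\sum_{v\in J}W_v(t_v)-\sum_{v\in M}W_v(t_v)$ is a martingale, so $M$ gets its second choices with probability $1/(a+1)$. The expected cost is then $2h+2ha^2/(a+1)$, while $\OPT=2h+ha$. The ratio tends to two.

\section{Irrational data: a strongly polynomial process}\label{sec:real}

The bound of Theorem~\ref{th:time} grows with the capacities, and real data have no smallest unit. We now let each agent make two kinds of decisions. It quickly adjusts the quantity that it offers on one edge, and it slowly changes which edge this is. We show that the number of slow moves is governed by a random walk on ranks, whatever the capacities are.

\subsection{The process}

Each vertex $v$ keeps a \emph{standard} $k_v\in\{1,\ldots,|\delta(v)|\}$. Its \emph{marginal edge} $e_v$ is the edge of rank~$k_v$. It also keeps a \emph{quantity} $y_v\in[0,c(e_v)]$, and its threshold is $t_v=\sum_{f\succ_v e_v}c(f)+y_v$. Its \emph{target} is
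\[
g_v=\min\{r_v(e_v),c(e_v)\},
\]
and $v$ is \emph{settled} if $y_v=g_v$. Let $\hat p_v=q(v)-z(v)$, except that $\hat p_v=0$ if this number is positive and $k_v=|\delta(v)|$. A reset caused by a waking edge makes that edge marginal.

With $n=|V|$, we fix two parameters
\[
\varepsilon=\frac1{8n^2},\qquad 0<\lambda\le\frac1{3000\,n^3|E|^2\,c(E)} .
\]

\begin{quote}
\textbf{Process II, rule for vertex $v$.}

\emph{If $v$ is unsettled}, it adjusts $y_v$ at rate $1$, in one of three modes:
\begin{itemize}
\item \emph{exact}, with probability $1-2\varepsilon$: set $y_v:=g_v$;
\item \emph{halve}, with probability $\varepsilon$: set $y_v:=(y_v+g_v)/2$;
\item \emph{overbid}, with probability $\varepsilon$: set $y_v:=c(e_v)$ if $g_v>y_v$, and $y_v:=g_v$ otherwise.
\end{itemize}
\emph{If $v$ is settled}, it changes its standard at rate $\lambda|\hat p_v|$:
\begin{itemize}
\item if $\hat p_v>0$, increase $k_v$ by one and set $y_v:=0$;
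\item if $\hat p_v<0$, decrease $k_v$ by one and offer the new marginal edge in full.
\end{itemize}
\end{quote}

The \emph{rank sum} of an allocation $x$ is $\sum_vk_v(x)$. Here $k_v(x)$ is the rank of the worst edge used by $v$ if $x(v)=q(v)$, and $|\delta(v)|$ otherwise. For matchings this agrees with the previous section.

\begin{theorem}\label{th:real}
Let $G$ be any graph with real capacities and quotas. From any allocation, Process~II changes the allocation by better responses only, and it stops with a stable allocation after $O(|V|^3|E|^2)$ expected steps. From the empty start, the expected rank sum of the outcome is at most twice the least rank sum of a stable allocation.
\end{theorem}

The theorem bounds the number of steps. The waiting times between them depend on the data.

\subsubsection{Examples for the two rare modes.}
Take a cycle in which every vertex prefers its successor, and let all standards be~$2$. As in the hard instance of~\cite{CS}, let the length be four and all capacities and quotas be $N$, except for one quota of $N+1$. One lap of exact adjustments raises the quantity of the exceptional vertex by one. An overbid can save all $N$ laps. On a triangle with unit data, one lap maps a quantity $y$ to $1-y$, so exact adjustments may go on forever. Halving produces the stable value~$1/2$.

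\subsection{Adjusting the quantities}

\begin{lemma}\label{lem:fast}
Suppose that all edges are awake and all standards are frozen. From any state, all vertices are settled after at most $170n^3$ expected adjustments.
\end{lemma}

\begin{proof}
\textbf{Helper graph.} Draw an arc $u\to v$ if $e_u=uv$ and $e_u\succ_v e_v$. For suitable constants $b_v$,
\[
g_v=\Big[b_v-\sum_{u\to v}y_u\Big]_0^{c(e_v)} .
\]
Every vertex has at most one outgoing arc. So the directed cycles are disjoint, and no arc leaves a cycle.

Take the vertices outside the cycles in topological order. Once its predecessors are permanently settled, such a vertex is permanently settled after expected time at most $1/(1-2\varepsilon)\le2$. The total rate of adjustments is at most~$n$. Hence these vertices are all permanently settled after at most $2n^2$ expected adjustments.

From then on the cycles do not interact. Fix one of length $\ell\ge2$. We show that it needs at most $168\,\ell n^2$ expected adjustments, which proves the lemma.

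\textbf{Return maps.} The target of a vertex $v$ on the cycle has the form $[b-y]_0^{c(e_v)}$, where $y$ is the quantity of its predecessor. Composing these maps once around the cycle gives
\[
H_v(y)=\big[d+(-1)^\ell y\big]_\alpha^\beta,\qquad 0\le\alpha\le\beta\le c(e_v),
\]
with constants depending on~$v$. Call a value $y$ \emph{good for $v$} if $H_v(y)$ is a fixed point of~$H_v$.

Call a state \emph{tidy} if at most one vertex of the cycle is unsettled. If this vertex is $v$, then $g_v=H_v(y_v)$. An exact adjustment of $v$ can unsettle only its successor, so the state stays tidy. Successive exact adjustments then alternate between increases and decreases. After $2\ell$ of them, each $y_v$ lies in the range of $H_v\circ H_v$.

\begin{claim}
Let $y$ lie in the range of $H_v\circ H_v$. If $\ell$ is even and $H_v(y)>y$, then $c(e_v)$ is good for~$v$. If $\ell$ is odd, then $(y+H_v(y))/2$ is good for~$v$.
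\end{claim}

In the even case, $y\in[\alpha,\beta]$ and $H_v(y)>y$ imply $d>0$. Thus $H_v(c(e_v))=\beta=H_v(\beta)$.

In the odd case, let $I=[\alpha,\beta]\cap[d-\beta,d-\alpha]$. If $I$ is empty, then $H_v$ is constant on $[\alpha,\beta]$, so $y$ is a fixed point. Otherwise $H_v$ maps $[\alpha,\beta]$ into $I$ and acts on $I$ as the reflection about~$d/2$. Then $y\in I$, and $(y+H_v(y))/2=d/2$ is a fixed point. This proves the claim.

\textbf{Competing values.} Suppose for the moment that all adjustments are exact. Partition the cycle into directed paths, each of which can be unsettled only at its first vertex. Give each path its own color. Let every vertex, at rate~$1$, set its quantity to its target and copy the color of its predecessor. The quantities then evolve as before.

While there are at least two colors, each boundary between paths advances at rate~$1$. Only first vertices can be unsettled, so every adjustment is a move of a boundary. If two consecutive paths have sizes $a$ and $a'$, moving their boundary changes the sum of squared sizes by $2(a-a')+2$. The average over all boundaries is~$2$. For initial sizes $a_1,a_2,\ldots$, one color therefore takes over after
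\begin{equation}\label{eq:moves}
\tfrac12\Big(\ell^2-\sum_i a_i^2\Big)
\end{equation}
expected moves, and the state is then tidy. The size of each color class is a martingale. So a color that starts on one vertex wins with probability~$1/\ell$.

Suppose the winning color starts on $v$ alone, with value~$y$. Consider the sequence obtained from $y$ by applying the target maps successively around the cycle. The vertices of this color always carry consecutive terms of that sequence. If $y$ is good for $v$, the sequence has period $\ell$ after its first $\ell$ terms. Hence the whole cycle is settled at most $\ell$ adjustments after the color has won.

\textbf{Trials.} We return to the three modes, which are drawn independently of the clocks. Divide the run into trials of three stages. A trial succeeds as soon as the cycle is settled. It is abandoned if a mode other than exact is drawn in the first or third stage.
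\begin{enumerate}
\item Wait until the state is tidy, and then for $2\ell$ further adjustments. With exact adjustments, \eqref{eq:moves} bounds the expected length of this stage by $\ell^2/2+2\ell\le2\ell^2$. So it is abandoned with probability at most $4\varepsilon\ell^2\le1/2$.
\item Continue up to and including the first adjustment in another mode, made by some vertex~$v$. This takes at most $1/(2\varepsilon)=4n^2$ expected adjustments. By the claim, $v$ receives a good value if $\ell$ is odd and the mode is halve, or if $\ell$ is even and the mode is overbid at an increase. Each of the two modes has probability $1/2$. The index of the adjustment is geometric and has either parity with probability at least~$1/3$. So with probability at least $1/6$, the cycle settles or $v$ receives a good value. In all other cases we abandon the trial.
\item Now only $v$ and its successor can be unsettled. Give $v$ one color and all other vertices a second one. Wait until one color wins, and then for $\ell$ further adjustments. With exact adjustments, \eqref{eq:moves} bounds the expected length of this stage by $(\ell-1)+\ell\le2\ell$. So the cycle settles with probability at least $1/\ell-4\varepsilon\ell\ge1/(2\ell)$.
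\end{enumerate}
From any state, a trial succeeds with probability at least $1/(24\ell)$, and its expected length is at most $7n^2$. This gives the bound $168\,\ell n^2$.\qed
\end{proof}

\subsection{Changing the standards}

We need two observations about a settled vertex~$v$.
\begin{itemize}
\item[(S1)] If $z(v)>q(v)$, then $y_v=0$ and $k_v\ge2$. Indeed, $z(e_v)\le y_v\le r_v(e_v)$, so the better edges alone must exceed the quota.
\item[(S2)] If $z(v)<q(v)$, then $y_v=c(e_v)$ or $z(e_v)<y_v$. Indeed, $z(e_v)<r_v(e_v)$.
\end{itemize}
Thus changes of standard are well defined and leave $z$ unchanged, even if some edges are dormant.

Fix a stable allocation $x^*$ of least rank sum. Put $t^*=t(x^*)$, $k^*_v=k_v(x^*)$, and
\[
\Phi=\sum_v|k_v-k^*_v|\le B:=2|E| .
\]

\begin{lemma}\label{lem:slow}
Suppose that all edges are awake and all vertices are settled. If $\hat p=0$, the induced allocation is stable. Otherwise, the next step decreases $\Phi$ with probability at least~$1/2$.
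\end{lemma}

\begin{proof}
Obtain a threshold vector $\hat t$ by raising $y_v$ to $c(e_v)$ at every vertex with $z(v)<q(v)$. By (S2), an offer is raised only if the opposite offer is strictly smaller, and that one is then not raised. So $z$ is unchanged, and the pressure vector of $\hat t$ is~$\hat p$. The first assertion follows from Lemma~\ref{lem:eq}.

Call $v$ \emph{helpful} if $\hat p_v(t^*_v-\hat t_v)>0$. Lemma~\ref{lem:key}, applied to $\hat t$ and $t^*$, shows that helpful vertices carry at least half of $\sum_v|\hat p_v|$. So the next step is made by a helpful vertex with probability at least~$1/2$.

Let $v$ be helpful. If $\hat p_v>0$, then $\hat t_v$ is the total capacity of its first $k_v$ edges, and $t_v^*>\hat t_v$ gives $k^*_v>k_v$. If $\hat p_v<0$, then by (S1) $\hat t_v$ is the total capacity of its first $k_v-1$ edges, and $t^*_v<\hat t_v$ gives $k^*_v<k_v$. In both cases the step decreases~$\Phi$.\qed
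\end{proof}

\begin{proof}[of Theorem~\ref{th:real}]
\textbf{Better responses.} If an adjustment decreases $z(e_v)$, then the new value is at least $g_v=r_v(e_v)$. If it increases $z(e_v)$, then the old value was $y_v<g_v\le r_v(e_v)$. So Lemma~\ref{lem:legal}(a) or~(c) applies. By Lemma~\ref{lem:slow}, the process can stop only at a stable allocation.

\textbf{Number of steps.} Each vertex moves at rate at most~$1$. So all edges are awake after at most $|E|+n(1+\ln|E|)$ expected steps. Divide the remaining run into \emph{rounds}, each ending with a change of standard or with termination.

Up to the end of a round, the quantities evolve as if the standards were frozen. By Lemma~\ref{lem:fast}, a round has at most $170n^3+1$ expected steps. While some vertex is unsettled, adjustments occur at total rate at least~$1$. So this part of the round lasts for expected time at most $170n^3$. Changes of standard occur at total rate at most $2\lambda c(E)$. Hence the round ends before all vertices are settled with probability at most
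\[
340\,n^3\lambda\,c(E)\le\gamma:=\frac1{2B^2}.
\]

Let $\xi$ be the change of $\Phi$ in a round. By Lemma~\ref{lem:slow}, its expectation given the past is at most~$\gamma$. Moreover, $\xi^2=1$ in every round but the last. Let $R$ be the number of rounds, truncated at an arbitrary integer. Summing \eqref{eq:square} gives
\[
B^2\ge(\Ex R-1)-2B\gamma\,\Ex R\ge\tfrac12\Ex R-1 .
\]
Thus the expected number of rounds is at most $2B^2+2$, and the expected number of steps is $O(n^3|E|^2)$.

\textbf{Rank sum.} Let $\OPT=\sum_vk_v^*$. The empty start has $k\equiv1$, so initially $\Phi=\OPT-n$. At termination,
\[
\Ex\,\Phi\le\OPT-n+\gamma(2B^2+2)\le\OPT ,
\]
as $n\ge2$. The final allocation $x$ satisfies $k_v(x)\le k_v$ for all~$v$. Its rank sum is therefore at most $\OPT+\Phi$.\qed
\end{proof}

\section{Markets with choice functions}\label{sec:choice}

Fast convergence does not depend on preference lists. We now allow parallel edges, which represent alternative contracts, and give each vertex a choice function $C_v$ with $C_v(A)\subseteq A\subseteq\delta(v)$. We assume that the rejected set $R_v(A)=A\setminus C_v(A)$ and the number $|C_v(A)|$ are both monotone in~$A$. These conditions are called substitutability and size monotonicity. Fleiner~\cite{Fl10} gives a centralized algorithm for this model.

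For $X\subseteq E$, put $X_v=X\cap\delta(v)$. The set $X$ is \emph{stable} if $C_v(X_v)=X_v$ for all $v$, and every $e\notin X$ has an end $v$ with $e\in R_v(X_v\cup\{e\})$.

We run the fixed-point iteration of~\cite{Fl03} in random order. Each vertex $u$ keeps a set $A_u\subseteq\delta(u)$ of edges that it believes to be available. The edges actually available to it form the set
\[
F(A)_u=\{e=uv:\ e\notin R_v(A_v)\}.
\]
Each wrong belief about an edge is corrected at rate~$1$. The current outcome $X$ consists of the edges chosen by both ends. Here we claim convergence only, since a step need not be a better response.

\begin{theorem}
If a stable set exists, then from any initial beliefs this process stops with a stable set after at most $4|E|^2$ expected steps.
\end{theorem}

\begin{proof}
Suppose $F(A)=A$ and $e=uv\in C_v(A_v)$. Then $e\in A_u$, and $e\in A_v$ gives $e\notin R_u(A_u)$. So $C_v(A_v)=X_v$ for all $v$, and $C_v(X_v)=X_v$ by substitutability. Every edge belongs to $A_v$ for at least one end~$v$. If $e\in A_v\setminus X$, then $C_v(X_v\cup\{e\})$ contains $X_v$ and has at most $|X_v|$ elements. Hence $X$ is stable.

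Conversely, let $X^*$ be stable. Assign each $e\notin X^*$ to one end $v$ that rejects it from $X^*_v\cup\{e\}$. Let $A^*_v$ consist of $X^*_v$ and the edges assigned to~$v$. The two assumptions give $C_v(A^*_v)=X^*_v$, so $F(A^*)=A^*$.

Adding one edge to $A_v$ adds at most one edge to $R_v(A_v)$ and removes none. Thus $F$ does not increase Hamming distances on the $2|E|$ beliefs. In particular, $F(A)$ is at most as far from $A^*$ as $A$ is. So at least half of the possible corrections decrease the distance to~$A^*$, and Lemma~\ref{lem:walk} applies.\qed
\end{proof}

\section*{Conclusion and open questions}

Agents who remember a reservation threshold reach stability in polynomially many better responses, without central control and without distinguished sides. This holds on every graph that admits a solution, and for real data with a bound that depends on the graph alone. From the empty start, the expected rank sum is within a factor of two of what a central planner could achieve.

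Three questions remain. Is there a polynomial rule for roommates that is local, anonymous and uses no memory at all? Can the two small parameters of Process~II be removed? Finally, is there an analogous process for stable flows in which every intermediate state is a feasible flow?

\end{document}
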